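\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\hat{\mathbb{A}}}
\newcommand{\G}{\hat{\mathbb{G}}}
\newcommand{\W}{\hat{W}}
\newcommand{\Gs}{\mathbb{G}_a^{\sharp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\texp}{texp}

\newtheoremstyle{thmstyle}{\topsep}{0.5em}{}{}{\bfseries}{:}{0.5em}{}
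\theoremstyle{thmstyle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ithm}{Theorem}

\title{Multiplicative 2-cocycles over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the group scheme $C^k(\G_a;\G_m)$ of symmetric multiplicative $2$-cocycles in $k$ variables over $\Z$, for every $k\ge2$. At each prime $p$ it is an explicit product of copies of the Witt vectors, of the divided power line, and of the $p$-torsion subgroup of that line. The same decomposition classifies cocycles with values in any commutative formal group. This extends the $2$-primary calculation of Hughes, Lau, and Peterson to all primes and corrects its torsion: for $k\ge4$ the ring of functions has $p$-torsion of unbounded order for every $p$.
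\end{abstract}

\maketitle

\section{Introduction}

The symmetric $2$-cocycles in $k$ variables on a formal group $F$, with values in a formal group $G$, form a group scheme $C^k(F;G)$. Its points describe highly symmetric multiextensions, of the kind introduced by Mumford~\cite{Mumford} and Breen~\cite{Breen}. Ando, Hopkins, and Strickland~\cite{AHS} showed that for $k\le3$ the ring of functions on $C^k(\G_a;\G_m)$ is the homology of $BU\langle2k\rangle$, and their construction of the $\sigma$-orientation rests on an explicit calculation of this ring. For larger $k$, Hughes, Lau, and Peterson classified the additive cocycles~\cite{HLPadd} and then used an obstruction theory to describe $\cO(C^k(\G_a;\G_m))$ at the prime $2$~\cite{HLP}. Their method gives only partial information at odd primes, and it does not determine the group law.

Here we carry out the calculation over $\Z$. Write $\sigma_p(n)$ for the sum of the base $p$ digits of $n$, and set
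\[S(n,k)=\{p\text{ prime}\mid \sigma_p(n-1)<k-1\}.\]
Among the partitions of $n$ into at least $k$ powers of $p$, let $D_p(n,k)$ count those with the fewest parts. For a set $S$ of primes, let $\Gamma^S[z]\subseteq\Q[z]$ be the ring spanned by the elements $z^i/(i!)_S$, where $(i!)_S$ is the largest divisor of $i!$ with all its prime factors in $S$. Finally, let $\Gamma[b]$ be the divided power algebra with basis $b^{[i]}$, $i\ge0$, and let
\[\Gamma_{/p}[b]=\Gamma[b]/\langle p^ib^{[i]}\mid i\ge1\rangle\]
be the divided power algebra of the abelian group $\Z/p$. Our main result is the following.

\begin{ithm}\label{thm:A}
For every $k\ge2$ there is an isomorphism of graded rings
\[\cO(C^k(\G_a;\G_m))\cong\bigotimes_{n\ge k}\Bigg(\Gamma^{S(n,k)}[z_n]\otimes\bigotimes_{p\in S(n,k)}\ \bigotimes_{1\le i<D_p(n-1,k-1)}\Gamma_{/p}[b_{p,n,i}]\Bigg),\]
where $z_n$ and $b_{p,n,i}$ have degree $n$ and all tensor products are over $\Z$.
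\end{ithm}

The coproduct is determined in Theorem~\ref{thm:Hopf}. Both statements come from a classification in which the target group is arbitrary. For a fixed prime $p$, put
\begin{align*}
\cD&=\{n\ge k\mid \sigma_p(n-1)<k-1\},\\
\cW&=\{n\ge k\mid \sigma_p(n-1)\ge k-1,\text{ and either }p\nmid n\text{ or }\sigma_p(n/p-1)<k-1\}.
\end{align*}

\begin{ithm}\label{thm:B}
Let $G$ be a commutative formal group of any dimension over a $\Zp$-algebra $R$, let $\W$ be the formal group of $p$-typical Witt vectors, and let $k\ge2$. Composition with an explicit list of polynomial maps gives an isomorphism of groups, natural in $R$ and $G$,
\[C^k(\G_a;G)(R)\cong\prod_{n\in\cW}\Hom_R(\W,G)\times\prod_{n\in\cD}\Big(\Hom_R(\G_a,G)\times\Hom_R(\G_a,G)[p]^{\,D_p(n-1,k-1)-1}\Big).\]
Here $[p]$ denotes the subgroup killed by $p$.
\end{ithm}

At $p=2$, the generators $z_n$ of Theorem~\ref{thm:A} account for the polynomial and divided power factors in the main theorem of~\cite{HLP}. The torsion factors are given there as $\Z_{(2)}[b]/\langle2b,b^2\rangle$, and this needs to be amended: for $k\ge4$ the torsion is not killed by any power of $2$. Remark~\ref{rem:compare} locates the difference.

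The proof avoids extending cocycles one degree at a time. Cartier's first theorem shows that there is a universal cocycle, with values in the cokernel of a map of formal groups. We guess a much smaller presentation of this cokernel by writing down three families of cocycles, and we show that the guess can be checked on Lie algebras. The key point is that the cokernel on Lie algebras classifies cocycles with values in closed $1$-forms, and such a cocycle in $k$ variables is determined by an additive cocycle in $k-1$ variables. The additive classification in $k-1$ variables therefore implies Theorem~\ref{thm:B} in $k$ variables, which in turn implies the additive classification in $k$ variables. So the two are proved together by induction. We then glue the primes together. A last short section shows that for $F$ of finite height the groups $C^k(F;G)$ are constant from $k=3$ onward, so that over a field $\G_a$ is the only one-dimensional source for which anything new happens beyond cubical structures.

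\subsection{Acknowledgements}

Several ingredients are borrowed. The cocycles $\zeta^n_k$, the valuation of $\phi(n,k)$, the use of Artin--Hasse and divided power exponentials to produce multiplicative cocycles, and the description of cocycles by augmentation ideals all come from Ando, Hopkins, and Strickland~\cite{AHS}. In particular, Lemma~\ref{lem:omega} is their Artin--Hasse construction phrased with Witt vectors, and the local form of Theorem~\ref{thm:A} for $k\le3$ is theirs. The cocycles $\tau^k_\mu$ are, up to scalars, those of Hughes, Lau, and Peterson. Theorem~\ref{thm:additive} is also their result (\cite{HLPadd}, with a repair sketched in~\cite[Section 4.2]{HLP}), extending Lazard's lemma~\cite{Lazard}; we give a new proof. A version of Lemma~\ref{lem:free} appears in work of Wickelgren~\cite{Wickelgren}.

\section{Formal groups}

We need formal groups of infinite dimension, for which we use the functorial language of Zink~\cite{Zink}.

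\begin{defn}
Let $R$ be a commutative ring, and let $\mathsf{Nil}_R$ be the category of commutative nonunital $R$-algebras $\nn$ with $\nn^j=0$ for some $j$. Formal affine space $\A^r$ is the functor $\nn\mapsto\nn^{\times r}$. A \emph{formal group} is a functor $G$ from $\mathsf{Nil}_R$ to abelian groups whose underlying functor to sets is isomorphic to $\nn\mapsto\bigoplus_{i\in J}\nn$ for some set $J$. Maps are natural transformations, and base change to an $R$-algebra is restriction of the functor.
\end{defn}

A formal group takes short exact sequences of algebras to short exact sequences of groups. Its Lie algebra is a free $R$-module, and $G(\nn)=\Lie G\otimes_R\nn$ naturally in $G$ and $\nn$ whenever $\nn^2=0$. The group of maps $\A^r\to G$ is $\lim_jG(\mathfrak m/\mathfrak m^j)$, where $\mathfrak m=\langle x_1,\dots,x_r\rangle\subset R[x_1,\dots,x_r]$. In coordinates, these maps are power series without constant term.

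\begin{defn}
Besides $\G_a(\nn)=\nn$ and $\G_m(\nn)=1+\nn$, we use two formal groups. The first is $\Lambda(\nn)=1+t\nn[t]$ under multiplication. The second is the group $\W(\nn)$ of $p$-typical Witt vectors $w=(w_0,w_1,\dots)$ with entries in $\nn$, almost all zero. We write $\gh_j(w)=\sum_{i\le j}p^iw_i^{p^{j-i}}$ for the ghost components, $W$ for the affine group scheme of all Witt vectors, and $\Gs=\spec\Gamma[z]$ for the divided power line.
\end{defn}

\begin{thm}\label{thm:classical}
The following facts are classical.
\begin{enumerate}
\item (Cartier's first theorem.) For any formal group $G$, sending $h$ to $y\mapsto h(1-yt)$ is a bijection from $\Hom(\Lambda,G)$ to the group of maps $\A^1\to G$.
\item (Cartier duality.) For a $\Zp$-algebra $R$, the $p$-integral series
\[\langle z,w\rangle=\exp\Big(\sum_{j\ge0}p^{-j}\gh_j(z)\gh_j(w)\Big)\]
induces an isomorphism $W(R)\cong\Hom_R(\W,\G_m)$. The series $\sum_iz^{[i]}y^i$ induces an isomorphism $\Gs(R)\cong\Hom_R(\G_a,\G_m)$.
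\item (Dwork's lemma.) Let $B$ be a ring without $p$-torsion, with an endomorphism $\varphi$ lifting the Frobenius of $B/p$. A sequence $(g_j)$ in $B$ with $g_j\equiv\varphi(g_{j-1})\pmod{p^j}$ for all $j\ge1$ is the sequence of ghost components of a unique element of $W(B)$.
\end{enumerate}
\end{thm}
\begin{proof}
See Cartier~\cite{Cartier}, Zink~\cite[Chapters III and IV]{Zink}, and Hazewinkel~\cite[Sections 17, 27, and 37]{Hazewinkel}.
\end{proof}

\begin{rem}\label{rem:torsion}
A homomorphism $h:\G_a\to\G_m$ is killed by $p$ exactly when $h(py)=1$. Hence $\Gs[p]=\spec\Gamma_{/p}[b]$. For $j\ge1$, the element $b^{[j]}$ of this ring has order $\gcd_{1\le i\le j}p^i\binom ji=p^{1+\nu_p(j)}$, where $\nu_p$ is the $p$-adic valuation. Indeed, the terms $i=1$ and $i=j$ are $pj$ and $p^j$, while $\nu_p\binom ji\ge\nu_p(j)-\nu_p(i)$ and $i-\nu_p(i)\ge1$.
\end{rem}

\begin{defn}
Let $F$ be a one-dimensional formal group and let $k\ge2$. For a map $u:F^k\to G$, set
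\[du=u(x_1,x_2,x_3,\dots)-u(x_0+x_1,x_2,x_3,\dots)+u(x_0,x_1+x_2,x_3,\dots)-u(x_0,x_1,x_3,\dots),\]
with the inner sums taken in $F$ and the outer ones in $G$. A \emph{cocycle} is a symmetric map $u$ with $du=0$, and $C^k(F;G)(R)$ is the group of cocycles defined over $R$. When $k=1$, every map counts as a cocycle.

We abbreviate $\cO(C^k(\G_a;\G_m))$ to $\cO_k$. This ring is generated by the coefficients of the universal cocycle $1+\sum_\lambda a_\lambda x^\lambda$. We grade it by giving $a_\lambda$ degree $|\lambda|$, and it is then a finitely generated abelian group in each degree.
\end{defn}

\begin{rem}\label{rem:rigid}
A cocycle vanishes when any one variable is zero. Setting $x_0=x_1=0$ in $du=0$ shows that $u(0,x_2,\dots,x_k)$ is independent of $x_2$, and by symmetry it is then independent of all its variables.
\end{rem}

\begin{lem}\label{lem:free}
Let $X_r$ be the direct sum of copies of $\Lambda$ indexed by the $\lambda\in\N^r$ with $\gcd\lambda=1$, and define $j_r:\A^r\to X_r$ by $j_r(x)=(1-x^\lambda t)_\lambda$. Over any ring, each map $u$ from $\A^r$ to a formal group $G$ factors as $\tilde u\circ j_r$ for a unique homomorphism $\tilde u:X_r\to G$.
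\end{lem}
\begin{proof}
By Cartier's first theorem, we must show that $u$ is uniquely a sum $\sum_{\gcd\lambda=1}c_\lambda(x^\lambda)$ with $c_\lambda:\A^1\to G$. Filter maps $\A^r\to G$ by order of vanishing, and filter families $(c_\lambda)$ in the same way after giving the variable of $c_\lambda$ weight $|\lambda|$. Both filtrations are complete. Every nonconstant monomial is uniquely a power of some $x^\lambda$ with $\gcd\lambda=1$, so summation is bijective on associated graded groups, and hence bijective.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\rho:X'\to X$, $\iota:Y'\to Y$, $\alpha:X\to Y$, and $\beta:X'\to Y'$ be homomorphisms of formal groups with $\alpha\rho=\iota\beta$. Suppose that $\Lie\iota$ is injective and that $\alpha$ induces an isomorphism $\coker\Lie\rho\to\coker\Lie\iota$. Then $\alpha$ induces an isomorphism $X(\nn)/\rho X'(\nn)\to Y(\nn)/\iota Y'(\nn)$ for every $\nn$.
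\end{lem}
\begin{proof}
Consider the complex
\[X'\xrightarrow{(\rho,-\beta)}X\oplus Y'\xrightarrow{\alpha+\iota}Y\to0.\]
It is exact on Lie algebras. Surjectivity is clear. If $\alpha a+\iota b=0$, then $a=\rho c$ for some $c$, so $\iota(\beta c+b)=0$ and $b=-\beta c$.

Tensor products are right exact, so the complex is exact on every $\nn$ with $\nn^2=0$. If $\nn^{j+1}=0$, then $0\to\nn^j\to\nn\to\nn/\nn^j\to0$ gives a short exact sequence of complexes, and induction on $j$ shows that the complex is exact on $\nn$. Exactness at $Y(\nn)$ gives surjectivity of the map in the statement, and exactness in the middle gives injectivity.
\end{proof}

\section{Three families of cocycles}

Through the end of Section~\ref{sec:local} we fix a prime $p$, work over $\Zp$, and drop $p$ from the symbols $\sigma_p$, $\nu_p$, and $D_p$. We often use the identity
\begin{equation}\label{eq:digits}
\sigma(n-1)+1=\sigma(n)+(p-1)\nu(n).
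\end{equation}
It shows that $\sigma(n-1)$ increases by $p-1$ when $n$ is multiplied by $p$. Thus the integers $p^jn$ with $n\in\cW$ and $j\ge0$ are distinct, and they are exactly the integers $\ge k$ outside $\cD$.

\subsection{Partitions}

A \emph{$p$-partition} is a partition whose parts are powers of $p$. Merging $p$ equal parts lowers the length by $p-1$, and repeated merging ends at the base $p$ expansion. So the $p$-partitions of $n$ have lengths $\sigma(n),\sigma(n)+(p-1),\dots,n$, and only one has length $\sigma(n)$.

\begin{defn}
For $n\ge k\ge1$, let $\ell(n,k)$ be the least of these lengths which is at least $k$. Let $P(n,k)$ be the set of $p$-partitions of $n$ of that length, so that $D(n,k)=|P(n,k)|$. Choose once and for all a subset $P'(n,k)\subset P(n,k)$ omitting exactly one element.
\end{defn}

If $\sigma(n)\ge k$, then $\ell(n,k)=\sigma(n)$ and $P'(n,k)$ is empty. If $\sigma(n)<k$, then $\ell(n,k)$ is the unique integer in $[k,k+p-2]$ congruent to $n$ modulo $p-1$. In particular, since $\sigma(n)\le\sigma(n-1)+1$,
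\begin{equation}\label{eq:length}
\ell(n,k)=\ell(n-1,k-1)+1\le k+p-2\qquad\text{for }n\in\cD.
\end{equation}

\begin{lem}\label{lem:count}
Let $n\ge k\ge2$, and let $\varepsilon$ be $0$ if $n\in\cD$ and $1$ otherwise. Then
\[D(n,k)=\varepsilon+\sum_{j\ge0,\ n/p^j\in\cD}D(n/p^j-1,k-1).\]
\end{lem}
\begin{proof}
If $\sigma(n)\ge k$, then no $n/p^j$ lies in $\cD$ by~\eqref{eq:digits}, and both sides are $1$. Suppose $\sigma(n)<k$ and write $\ell=\ell(n,k)$. Let $m=n/p^j$ with $0\le j\le\nu(n)$. Dividing by $p^j$ and deleting a part $1$ identifies the members of $P(n,k)$ having smallest part $p^j$ with the $p$-partitions of $m-1$ of length $\ell-1$. Note that $\ell-1$ is the least integer $\ge k-1$ congruent to $m-1$ modulo $p-1$.

If $m<k$, there are no such partitions. If $m\in\cD$, there are $D(m-1,k-1)$. In the remaining case $\sigma(m-1)\ge k-1$, and there is one if $\sigma(m-1)=\ell-1$ and none otherwise. As $j$ decreases from $\nu(n)$ to $0$, the number $\sigma(m-1)$ rises in steps of $p-1$ from $\sigma(n)-1<k-1$ to $\sigma(n-1)$. It therefore takes the value $\ell-1$ exactly $\varepsilon$ times.
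\end{proof}

\subsection{Additive cocycles}

Below, $\lambda$ runs over $k$-tuples of positive integers. We write $\lambda_i=\sum_j\lambda_{ij}p^j$ for the base $p$ expansions, and $\dig\lambda$ for the $p$-partition of $|\lambda|$ in which $p^j$ occurs $\sum_i\lambda_{ij}$ times.

\begin{defn}
For $n\ge k$, set
\[\Delta^n_k=\sum_{|\lambda|=n}\binom n\lambda x^\lambda=\sum_{J\subseteq\{1,\dots,k\}}(-1)^{k-|J|}\Big(\sum_{i\in J}x_i\Big)^n.\]
Let $\phi(n,k)$ be the greatest common divisor of its coefficients, and let $\zeta^n_k=\Delta^n_k/\phi(n,k)$. For a $p$-partition $\mu$, set
\[\tau^k_\mu=\sum_{\dig\lambda=\mu}\frac{x^\lambda}{\prod_{i,j}\lambda_{ij}!}\in\Zp[x_1,\dots,x_k].\]
All of these polynomials are symmetric and homogeneous.
\end{defn}

\begin{lem}\label{lem:cocycles}
Let $k\ge2$. Then $d\zeta^n_k=0$. If $\mu$ has length at most $k+p-2$, then $d\tau^k_\mu\equiv0\pmod p$.
\end{lem}
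\begin{proof}
For a series $q(x)$, put $c(x,y)=q(x+y)-q(x)-q(y)-q(x)q(y)$. Expanding gives
\begin{equation}\label{eq:product}
d\big(q(x_1)\cdots q(x_k)\big)=\big(q(x_0)c(x_1,x_2)-c(x_0,x_1)q(x_2)\big)\,q(x_3)\cdots q(x_k).
\end{equation}
For $q(x)=e^x-1$ we have $c=0$, and the degree $n$ part of $\prod_iq(x_i)$ is $\Delta^n_k/n!$. This proves the first claim.

For the second, take indeterminates $t_0,t_1,\dots$ generating an ideal $\mathfrak t$, put $\texp(y)=\sum_{i<p}y^i/i!$, and let $q(x)=\prod_j\texp(t_jx^{p^j})-1$. Then $\tau^k_\mu$ is the coefficient in $\prod_iq(x_i)$ of the monomial having one factor $t_j$ for each part $p^j$ of $\mu$. We have $\texp(y+y')\equiv\texp(y)\texp(y')$ modulo terms of degree at least $p$, and $x^{p^j}$ is additive modulo $p$. Hence $c\equiv0$ modulo $\langle p\rangle+\mathfrak t^p$. Since $q\equiv0$ modulo $\mathfrak t$, the expression~\eqref{eq:product} vanishes modulo $\langle p\rangle+\mathfrak t^{k+p-1}$.
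\end{proof}

\begin{lem}\label{lem:phi}
Let $n\ge k\ge1$.
\begin{enumerate}
\item $(p-1)\,\nu\phi(n,k)=\ell(n,k)-\sigma(n)$.
\item The polynomials $\zeta^n_k$ and $\tau^k_\mu$, for $\mu\in P'(n,k)$, are linearly independent modulo $p$.
\item If $k\ge2$ and $n\in\cD$, then $\nu\phi(n,k)=\nu(n)+\nu\phi(n-1,k-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Legendre's formula, $(p-1)\nu\binom n\lambda$ is the length of $\dig\lambda$ minus $\sigma(n)$. That length is at least $k$, and hence at least $\ell(n,k)$. Conversely, every $\mu\in P(n,k)$ has the form $\dig\lambda$. To see this, divide its parts into $k$ nonempty blocks and let the $\lambda_i$ be the sums of the blocks. No block contains $p$ equal parts, because either $\mu$ is the base $p$ expansion of $n$, or each block has at most $\ell(n,k)-k+1\le p-1$ parts.

This proves (1), and it shows that the monomials of $\zeta^n_k$ modulo $p$ are exactly the $x^\lambda$ with $\dig\lambda\in P(n,k)$. The supports of the $\tau^k_\mu$ modulo $p$, for $\mu\in P(n,k)$, divide these monomials into disjoint nonempty sets. One of these sets is omitted by $P'(n,k)$, which gives (2). Part (3) follows from (1), \eqref{eq:digits}, and~\eqref{eq:length}.
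\end{proof}

\subsection{Witt cocycles}

\begin{lem}\label{lem:omega}
For $k\ge2$ and $n\in\cW$ there is a cocycle $\omega_n\in C^k(\G_a;\W)(\Zp)$ with $\gh_j(\omega_n)=\Delta^{p^jn}_k/n$ for all $j\ge0$.
\end{lem}
\begin{proof}
Put $g_j=\Delta^{p^jn}_k/n$. We first check that $g_0$ is $p$-integral. This is clear if $p\nmid n$. Otherwise the definition of $\cW$ and~\eqref{eq:digits} give $\sigma(n)+(p-1)(\nu(n)-1)<k\le\ell(n,k)$, so $\nu\phi(n,k)\ge\nu(n)$ by Lemma~\ref{lem:phi}.

Let $\varphi(x_i)=x_i^p$. If $y$ is a sum of variables, then $y^p\equiv\varphi(y)\pmod p$, and so $y^{p^jn}\equiv\varphi(y)^{p^{j-1}n}\pmod{p^{j+\nu(n)}}$ for $j\ge1$. It follows that $g_j-\varphi(g_{j-1})\in p^j\Zp[x_1,\dots,x_k]$. Thus all the $g_j$ are $p$-integral, and Dwork's lemma provides a Witt vector $\omega_n$ with these ghost components. Its $j$th entry is homogeneous of degree $p^jn$, so it defines a map $\A^k\to\W$. It is a cocycle because its ghost components are cocycles and the ghost map is injective over a torsion-free ring.
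\end{proof}

\section{Calculations tangent to the universal cocycle}

Fix $k\ge2$. Put $X=X_k$ and $X'=X_{k+1}\oplus\bigoplus_{g\in\Sigma_k}X_k$. Let $\rho:X'\to X$ be the homomorphism which corresponds under Lemma~\ref{lem:free} to the maps $dj_k$ and $j_k\circ g-j_k$. For every formal group $G$ over a $\Zp$-algebra $R$, that lemma gives
\begin{equation}\label{eq:universal}
C^k(\G_a;G)(R)=\{h\in\Hom_R(X,G)\mid h\rho=0\}.
\end{equation}
In order to apply Lemma~\ref{lem:compare}, we need to control $\coker\Lie\rho$.

\subsection{Calculation of $\Lie X_r$}

\begin{defn}
For $n\ge1$, let $E(r)_n$ be the $\Zp$-module of homogeneous polynomials of degree $n$ in $\Q[x_1,\dots,x_r]$ whose first partial derivatives are $p$-integral. It is free on the elements $x^\lambda/\gcd\lambda$, where $\lambda\in\N^r$ and $|\lambda|=n$. By the chain rule, these modules are preserved by integral linear substitutions.
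\end{defn}

Let $H$ be a direct sum of copies of $\Lambda$, $\W$, and $\G_a$. On $\Q$-algebras there is an isomorphism $\log:H(\nn)\to\Lie H\otimes\nn$ which is the identity when $\nn^2=0$. It is the usual logarithm on $\Lambda$, the map $(p^{-j}\gh_j)_j$ on $\W$, and the identity on $\G_a$. Additive power series over $\Q$ are linear, so any homomorphism $h$ between two such groups satisfies $\log\circ h=\Lie h\circ\log$.

\begin{lem}\label{lem:Lie}
There is an identification $\Lie X_r=\bigoplus_{n\ge1}E(r)_n^\vee$ with the following property. For any map $u:\A^r\to H$ over $\Zp$, the restriction of $\Lie\tilde u$ to $E(r)_n^\vee$, viewed as an element of $E(r)_n\otimes\Lie H$, is the degree $n$ part of $\log u$.
\end{lem}
\begin{proof}
For $\gcd\lambda=1$ and $i\ge1$, let $\xi_{i\lambda}$ be the basis vector $-t^i$ in the Lie algebra of the summand of $X_r$ indexed by $\lambda$. Expanding $\log(1-x^\lambda t)$ gives
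\[\log j_r=\sum_{0\ne\lambda\in\N^r}\frac{x^\lambda}{\gcd\lambda}\,\xi_\lambda.\]
Identify $(\xi_\lambda)$ with the basis dual to $(x^\lambda/\gcd\lambda)$, and use $\log u=\Lie\tilde u\circ\log j_r$.
\end{proof}

\begin{cor}\label{cor:L}
We have $\coker\Lie\rho=\bigoplus_{n\ge1}L_n$, where for every $\Zp$-module $B$
\[\Hom(L_n,B)=\{f\in E(k)_n\otimes B\mid f\text{ is symmetric and }df=0\text{ in }E(k+1)_n\otimes B\}.\]
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:Lie} to $dj_k$ and $j_k\circ g-j_k$. It shows that the components of $\Lie\rho$ are the transposes of $f\mapsto df$ and $f\mapsto f\circ g-f$.
\end{proof}

\subsection{Removing a variable}

\begin{defn}
For $n,r\ge1$, let $A(n,r)$ be the finitely generated $\Zp$-module for which $\Hom(A(n,r),B)$ is the module of homogeneous additive cocycles of degree $n$ in $B[x_1,\dots,x_r]$. It vanishes for $n<r$, by the argument of Remark~\ref{rem:rigid}.

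Partial differentiation in $x_i$ induces a map $E(k)_n\otimes B\to B[x_1,\dots,x_k]$, which we write $f\mapsto f_i$. Set
\[\partial f=f_k(x_1,\dots,x_{k-1},0).\]
\end{defn}

Reading off the terms with $\lambda_k=1$ gives
\begin{equation}\label{eq:partial}
\partial\Delta^n_k=n\Delta^{n-1}_{k-1},\qquad\partial\tau^k_{\mu\cup(1)}=\tau^{k-1}_\mu.
\end{equation}

\begin{lem}\label{lem:key}
We have $L_1=0$. For $n\ge2$, the operator $\partial$ induces a surjection $A(n-1,k-1)\to L_n$.
\end{lem}
\begin{proof}
A symmetric element of $E(k)_1\otimes B$ has the form $f=b(x_1+\dots+x_k)$, and then $df=b(x_2-x_0)$. So $L_1=0$.

Let $n\ge2$, and let $f\in\Hom(L_n,B)$ be as in Corollary~\ref{cor:L}. The polynomial $\partial f$ is symmetric. For $k\ge3$, differentiating $df=0$ in $x_k$ at $x_k=0$ gives $d\partial f=0$, and for $k=2$ there is no condition to check. Thus $\partial$ is a natural map $\Hom(L_n,B)\to\Hom(A(n-1,k-1),B)$. It suffices to show that this map is injective for every $B$.

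Differentiating $df=0$ in $x_0$ at $x_0=0$ gives
\[f_1(x_1,x_2,x_3,\dots,x_k)=f_1(0,x_1+x_2,x_3,\dots,x_k)-f_1(0,x_1,x_3,\dots,x_k).\]
If $\partial f=0$, the right side vanishes by symmetry. So $f_1=0$, and by symmetry again $f_i=0$ for all $i$. Write $f=\sum_\lambda(x^\lambda/\gcd\lambda)\otimes b_\lambda$. Then $(\lambda_i/\gcd\lambda)\,b_\lambda=0$ for every $i$. These integers have no common factor, so $b_\lambda=0$.
\end{proof}

\section{The calculation of $C^k(\G_a;G)\times\spec\Zp$}\label{sec:local}

For $k\ge2$, let $\cT$ be the set of partitions $\mu\cup(1)$, where $n\in\cD$ and $\mu\in P'(n-1,k-1)$. It has $D(n-1,k-1)-1$ members of size $n$ for each $n\in\cD$. The first of the next two theorems is therefore a precise form of Theorem~\ref{thm:B}.

\begin{thm}\label{thm:local}
Let $k\ge2$, and let $G$ be a formal group over a $\Zp$-algebra $R$. The elements of $C^k(\G_a;G)(R)$ are exactly the sums
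\[u=\sum_{n\in\cW}h_n(\omega_n)+\sum_{n\in\cD}h_n(\zeta^n_k)+\sum_{\mu\in\cT}h_\mu(\tau^k_\mu),\]
where $h_n\in\Hom_R(\W,G)$ for $n\in\cW$, $h_n\in\Hom_R(\G_a,G)$ for $n\in\cD$, and $h_\mu\in\Hom_R(\G_a,G)[p]$. These homomorphisms are uniquely determined by $u$.
\end{thm}

\begin{thm}\label{thm:additive}
For $n\ge k\ge1$, the map $A(n,k)\to\Zp\oplus\F_p^{P'(n,k)}$ which classifies $\zeta^n_k$ and the reductions of the $\tau^k_\mu$ is an isomorphism.
\end{thm}

Theorem~\ref{thm:additive} is clear for $k=1$, where $\zeta^n_1=x_1^n$ and $P'(n,1)$ is empty. Both theorems then follow by induction from Lemmas~\ref{lem:step1} and~\ref{lem:step2}.

\begin{lem}\label{lem:step1}
Theorem~\ref{thm:additive} for $k-1$ implies Theorem~\ref{thm:local} for $k$.
\end{lem}
\begin{proof}
Set
\[Y=\bigoplus_{\cW}\W\oplus\bigoplus_{\cD}\G_a\oplus\bigoplus_{\cT}\G_a,\qquad Y'=\bigoplus_{\cT}\G_a,\]
and let $\iota:Y'\to Y$ be $p$ times the inclusion. Then $\Lie\iota$ is injective. The family $U=((\omega_n),(\zeta^n_k),(\tau^k_\mu))$ has finitely many coordinates of each degree, so it is a symmetric map $\A^k\to Y$. By Lemmas~\ref{lem:cocycles} and~\ref{lem:omega} and the bound in~\eqref{eq:length}, we have $dU=\iota\circ\theta$, where $\theta=(p^{-1}d\tau^k_\mu)_\mu$ is a map $\A^{k+1}\to Y'$. Let $\alpha=\tilde U:X\to Y$. Let $\beta:X'\to Y'$ be $\tilde\theta$ on $X_{k+1}$ and zero on the other summands. The uniqueness in Lemma~\ref{lem:free} gives $\alpha\rho=\iota\beta$.

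Grade $M=\coker\Lie\iota$ by the degrees of the coordinates of $U$. By Lemma~\ref{lem:Lie}, $\alpha$ induces maps $L_n\to M_n$, classifying the homogeneous parts of $\log U$. For $n<k$ both modules vanish, by Lemma~\ref{lem:key}. For $n\ge k$ we claim that the composite
\[A(n-1,k-1)\to L_n\to M_n\]
is an isomorphism. This composite classifies $\partial$ of the degree $n$ part of $\log U$, which we compute using~\eqref{eq:partial}.
\begin{enumerate}
\item Suppose $n\notin\cD$. Write $n=p^jm$ with $m\in\cW$. Then $M_n=\Zp$, and the degree $n$ part of $\log U$ is $p^{-j}\gh_j(\omega_m)=\Delta^n_k/n$. Applying $\partial$ gives $\phi(n-1,k-1)\zeta^{n-1}_{k-1}$. As $\sigma(n-1)\ge k-1$, the set $P'(n-1,k-1)$ is empty, and the scalar is a unit by Lemma~\ref{lem:phi}(1).
\item Suppose $n\in\cD$. Then $M_n=\Zp\oplus\F_p^{P'(n-1,k-1)}$, and the composite classifies
\[\frac{n\,\phi(n-1,k-1)}{\phi(n,k)}\,\zeta^{n-1}_{k-1}\qquad\text{and}\qquad\tau^{k-1}_\mu,\quad\mu\in P'(n-1,k-1).\]
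The scalar is a unit by Lemma~\ref{lem:phi}(3).
\end{enumerate}
In both cases the claim is Theorem~\ref{thm:additive} for $k-1$. The first map in the composite is surjective by Lemma~\ref{lem:key}, so $L_n\to M_n$ is an isomorphism.

Lemma~\ref{lem:compare} now shows that $\alpha$ identifies the functors $X/\rho X'$ and $Y/\iota Y'$. This remains true after restriction to $\mathsf{Nil}_R$. By~\eqref{eq:universal}, the assignment $h\mapsto h\circ U$ is therefore a bijection from $\{h\in\Hom_R(Y,G)\mid h\iota=0\}$ to $C^k(\G_a;G)(R)$, as required.
\end{proof}

For $G=\G_m$, Theorem~\ref{thm:local} takes the following form.

\begin{cor}\label{cor:Gm}
There is an isomorphism of group schemes over $\Zp$
\[C^k(\G_a;\G_m)\times\spec\Zp\cong\prod_{\cW}W\times\prod_{\cD}\Gs\times\prod_{\cT}\Gs[p].\]
On graded rings of functions it reads
\[\cO_k\otimes\Zp\cong\Zp[z_n\mid n\ge k,\ n\notin\cD]\otimes\bigotimes_{n\in\cD}\Gamma[z_n]\otimes\bigotimes_{\mu\in\cT}\Gamma_{/p}[b_\mu],\]
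with $z_n$ in degree $n$ and $b_\mu$ in degree $|\mu|$. The universal cocycle is
\begin{equation}\label{eq:cocycle}
\prod_{n\in\cW}\big\langle(z_n,z_{pn},z_{p^2n},\dots),\omega_n\big\rangle\cdot\prod_{n\in\cD}\Big(\sum_{i\ge0}z_n^{[i]}(\zeta^n_k)^i\Big)\cdot\prod_{\mu\in\cT}\Big(\sum_{i\ge0}b_\mu^{[i]}(\tau^k_\mu)^i\Big).
\end{equation}
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:local}, for the same $k$, with Theorem~\ref{thm:classical}(2) and Remark~\ref{rem:torsion}. The isomorphism is graded because the coefficient of $x^\lambda$ in~\eqref{eq:cocycle} has degree $|\lambda|$.
\end{proof}

\begin{lem}\label{lem:step2}
Theorem~\ref{thm:local} for $k$ implies Theorem~\ref{thm:additive} for $k$.
\end{lem}
\begin{proof}
Over a square-zero extension $\Zp\oplus B$, a series $1+f$ with $f$ having coefficients in $B$ is a multiplicative cocycle exactly when $f$ is an additive one. So $A(n,k)$ is the degree $n$ part of the module of indecomposables of $\cO_k\otimes\Zp$, which we read off from Corollary~\ref{cor:Gm}.

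A polynomial generator contributes $\Zp$ in its own degree. A factor $\Gamma[z_m]$ contributes $\Zp$ in degree $m$ and $\F_p$ in each degree $p^jm$ with $j\ge1$. A factor $\Gamma_{/p}[b_\mu]$ contributes $\F_p$ in each degree $p^j|\mu|$ with $j\ge0$. In degree $n\ge k$ exactly one of these summands is $\Zp$, and by Lemma~\ref{lem:count} there are $D(n,k)$ summands in all.

Thus the source and target of the map in Theorem~\ref{thm:additive} are isomorphic finitely generated modules. The map is surjective by Lemma~\ref{lem:phi}(2) and Nakayama's lemma, so it is an isomorphism.
\end{proof}

\begin{cor}\label{cor:flat}
The rings $\cO_2$ and $\cO_3$ are torsion-free. For $k\ge4$, the ring $\cO_k$ contains elements of additive order $p^j$ for every prime $p$ and every $j$.
\end{cor}
\begin{proof}
By Remark~\ref{rem:torsion}, we need only decide when $\cT$ is empty. For $k=2$ the set $\cD$ is empty. For $k=3$ and $n\in\cD$ we have $n-1=p^a$ with $a\ge1$, and the only member of $P(p^a,2)$ consists of $p$ equal parts.

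For $k\ge4$, take $n-1=p^2+p+k-4$. This number has two $p$-partitions of length $k+p-3$. One consists of $p^2$ and $p+k-4$ ones, and the other consists of $p+1$ copies of $p$ and $k-4$ ones. Any smaller length is below $k-1$, so $D(n-1,k-1)\ge2$. This forces $\sigma(n-1)<k-1$, so $n\in\cD$ and $\cT$ is nonempty.
\end{proof}

\begin{rem}
For $k=4$, the set $\cD$ consists of the integers $n\ge4$ of the form $1+p^a$ or $1+p^a+p^b$. There is one generator $b_\mu$ in each degree $1+p^a+p^b$ with $a>b\ge1$, because either part of $(p^a,p^b)$ can be split into $p$ equal parts. There are no others.
\end{rem}

\section{The calculation of $C^k(\G_a;\G_m)$ over $\Z$}

We now let $p$ vary. By~\eqref{eq:cocycle}, the universal cocycle over $\Q$ has the form $\exp(\sum_{n\ge k}s_n\Delta^n_k/n)$. The elements $s_n$ so defined are primitive and independent of $p$, and $\cO_k\otimes\Q=\Q[s_k,s_{k+1},\dots]$. Writing $z_{n,p}$ for the rational images of the generators $z_n$ at $p$, we have
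\[\gh_j(z_{n,p},z_{pn,p},\dots)=s_{p^jn}\quad(n\in\cW),\qquad z_{n,p}=\frac{\phi(n,k)}{n}\,s_n\quad(n\in\cD).\]

\begin{defn}
Let $H_{k,p}\subset\Q[s_k,s_{k+1},\dots]$ be the $\Zp$-algebra generated by the $z_{n,p}$ for $n\ge k$ and the $z_{n,p}^i/i!$ for $n\in\cD$. Set
\[H_k=\bigcap_pH_{k,p},\qquad T_k=\bigotimes_{n\ge k}\ \bigotimes_{p\in S(n,k)}\ \bigotimes_{1\le i<D_p(n-1,k-1)}\Gamma_{/p}[b_{p,n,i}].\]
Each factor of $T_k$ carries the coproduct $b^{[j]}\mapsto\sum_{a}b^{[a]}\otimes b^{[j-a]}$.
\end{defn}

If $p\ge n\ge k$, then $\sigma_p(n-1)=n-1\ge k-1$. So every prime in $S(n,k)$ is less than $n$, and $T_k$ is finitely generated in each degree.

\begin{thm}\label{thm:Hopf}
For $k\ge2$ there is an isomorphism $\cO_k\cong H_k\otimes T_k$ of graded Hopf algebras over $\Z$, where the coproduct on $H_k$ is the one for which every $s_n$ is primitive.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:Gm}, the image of $\cO_k$ in $\cO_k\otimes\Q$ has localization $H_{k,p}$ at each $p$. This image is therefore $H_k$, which is thus a Hopf algebra with $H_k\otimes\Zp=H_{k,p}$. For primes $q\ne p$ we have $\Gamma_{/q}[b]\otimes\Zp=\Zp$. So Corollary~\ref{cor:Gm} gives isomorphisms of Hopf algebras
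\[(H_k\otimes T_k)\otimes\Zp\to\cO_k\otimes\Zp,\]
each of which is rationally the identity of $\Q[s_k,s_{k+1},\dots]$.

A finitely generated abelian group $B$ is identified with the group of families in $\prod_pB\otimes\Zp$ having a common image in $B\otimes\Q$, as one checks for $\Z$ and for finite groups. Applying this in each degree of $\cO_k$, we find that the local isomorphisms come from a single additive map $H_k\otimes T_k\to\cO_k$. It is an isomorphism of Hopf algebras because it is one at every prime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to show that $H_k\cong\bigotimes_{n\ge k}\Gamma^{S(n,k)}[z_n]$ as graded rings. On the degree $n$ part of $H_k$, let $\varepsilon_n$ be the coefficient of $s_n$, rescaled so that its image is $\Z$. Apart from $z_{n,p}$, the monomial basis of $H_{k,p}$ in degree $n$ consists of rationally decomposable elements. So $\varepsilon_n(z_{n,p})$ is a unit of $\Zp$, and after rescaling $z_{n,p}$ we may assume that it is $1$. The Chinese remainder theorem, applied to $\ker\varepsilon_n$, gives an element $y_n\in H_k$ of degree $n$ with
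\[\varepsilon_n(y_n)=1,\qquad y_n\equiv z_{n,p}\pmod{p^2H_{k,p}}\quad\text{for all }p\le n.\]

Let $p\in S(n,k)$. Since $p^{2j}/j!\in p\Zp$ for $j\ge1$, the binomial theorem shows that $y_n^i/i!$ lies in $H_{k,p}$ and is congruent to $z_{n,p}^i/i!$ modulo $p$. Hence $y_n^i/(i!)_{S(n,k)}$ lies in $H_{k,q}$ for every prime $q$, and $z_n\mapsto y_n$ defines a ring map
\[\bigotimes_{n\ge k}\Gamma^{S(n,k)}[z_n]\to H_k.\]

Localize this map at any prime $p$. Modulo $p$, its image contains the $z_{n,p}$ with $n\ge p$ and all the divided power generators of $H_{k,p}$. In degrees $n<p$ the ring $H_{k,p}$ is polynomial, so $y_n\equiv z_{n,p}$ modulo decomposables. By induction on degree and Nakayama's lemma, the map is surjective at $p$. It is therefore surjective. In each degree its source and target are free abelian groups of the same finite rank, so it is an isomorphism.
\end{proof}

\section{Sources of finite height}

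For any $F$ and $G$ there is a map $\delta:C^k(F;G)\to C^{k+1}(F;G)$, given by
\[\delta u=u(x_0+x_1,x_2,\dots,x_k)-u(x_0,x_2,\dots,x_k)-u(x_1,x_2,\dots,x_k).\]
We first study it for ordinary abelian groups, where a cocycle is required to vanish at the origin.

\begin{lem}\label{lem:divisible}
Let $A$ be a divisible torsion abelian group, let $I\subset\Z[A]$ be the augmentation ideal, and let $C_k(A)=\Sym^k_{\Z[A]}I$. For $k\ge3$, multiplying two of the factors gives an isomorphism $C_{k+1}(A)\to C_k(A)$.
\end{lem}
\begin{proof}
Take tensor powers of $I$ over $\Z[A]$. Choose a free resolution $K\to I$ and put $\bar K=\Z\otimes_{\Z[A]}K$. Then $H_0\bar K=I/I^2=A$ and $H_1\bar K=H_2(A;\Z)=\bigwedge^2A$~\cite[V.6]{Brown}. The tensor product of a torsion group with a divisible group is zero. Hence $H_1\bar K=0$, and the K\"unneth formula gives $H_0(\bar K^{\otimes2})=0$ and $H_1(\bar K^{\otimes2})=\Tor(A,A)$. The latter is a torsion group, so $H_0(\bar K^{\otimes k})=H_1(\bar K^{\otimes k})=0$ for $k\ge3$.

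The complex $K^{\otimes k}$ can be made into a free resolution of $I^{\otimes k}$ by adding generators in degrees at least $2$. So $H_0(A;I^{\otimes k})=H_1(A;I^{\otimes k})=0$. These two groups are the cokernel and kernel of the action map $m:I\otimes I^{\otimes k}\to I^{\otimes k}$, which is therefore bijective.

The map $m$ is unchanged when the first factor is exchanged with any other, so it is $\Sigma_{k+1}$-invariant. Thus $\Sigma_{k+1}$ acts trivially on $I^{\otimes(k+1)}$. Since $m$ is $\Sigma_k$-equivariant, $\Sigma_k$ also acts trivially on $I^{\otimes k}$. So $m$ is the map in the statement.
\end{proof}

\begin{thm}\label{thm:height}
Let $p$ be nilpotent in $R$. Let $F$ be a one-dimensional formal group over $R$ whose $p$-series has a unit coefficient with all earlier coefficients nilpotent, and let $G$ be a formal group of finite dimension. Then $\delta:C^k(F;G)\to C^{k+1}(F;G)$ is an isomorphism for every $k\ge3$.
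\end{thm}
\begin{proof}
The hypotheses are stable under base change, so it suffices to treat $R$-points. For an abelian group $A$, the ideal $I$ is free abelian on the elements $\langle a\rangle=[a]-[0]$ with $a\ne0$, and $\langle a\rangle\langle a'\rangle=\langle a+a'\rangle-\langle a\rangle-\langle a'\rangle$. The equation $du=0$ expresses the relation $\langle x_0\rangle\langle x_1\rangle\otimes\langle x_2\rangle=\langle x_0\rangle\otimes\langle x_1\rangle\langle x_2\rangle$. Together with Remark~\ref{rem:rigid}, this shows that cocycles on $A$ are homomorphisms out of $C_k(A)$, and that $\delta$ is induced by the map of Lemma~\ref{lem:divisible}. The same then holds for sheaves of abelian groups.

Regard $F$ and $G$ as fppf sheaves on finitely presented $R$-algebras, by taking points with nilpotent coordinates. Maps of sheaves $F^k\to G$ preserving the origin are the same as power series without constant term. Every section of $F$ is killed by a power of $p$, because $p$ is nilpotent and $[p]_F(x)\in\langle px,x^2\rangle$. If $a$ is a nilpotent element of an $R$-algebra $B$, then Weierstrass preparation shows that $B[[x]]/\langle[p]_F(x)-a\rangle$ is finite free of positive rank over $B$, with $x$ nilpotent. So multiplication by $p$ is surjective on the sheaf $F$.

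The stalks of $F$ are thus divisible torsion groups. The topos is coherent, so it has enough points by Deligne's theorem~\cite[VI.9]{SGA4}, and the formation of $C_k$ commutes with stalks. By Lemma~\ref{lem:divisible}, $C_{k+1}(F)\to C_k(F)$ is an isomorphism of sheaves.
\end{proof}

\section{Outro}

We close by comparing these results with~\cite{HLP} and noting what they leave untouched.

\begin{rem}\label{rem:compare}
By Lemma~\ref{lem:phi} and~\eqref{eq:digits}, an integer $n\ge k$ lies in $\cD$ exactly when $\nu_p\phi(n,k)>\nu_p(n)$. At $p=2$ our torsion-free factors therefore agree with those of~\cite{HLP}. The torsion of the ring displayed there is killed by $2$, so by Corollary~\ref{cor:flat} that ring is not isomorphic to $\cO_k\otimes\Z_{(2)}$ for any $k\ge4$.

In~\cite[Section 7]{HLP} the relations $b^2=0$ are found over $\F_2$ and then carried over to $\Z_{(2)}$. In $\Gamma_{/2}[b]$, however, $b^2=2b^{[2]}$ is nonzero, although it vanishes modulo $2$. The first example has $k=4$. The polynomial
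\[\tau=x_1x_2^2x_3^2x_4^2+x_1^2x_2x_3^2x_4^2+x_1^2x_2^2x_3x_4^2+x_1^2x_2^2x_3^2x_4\]
is a cocycle modulo $2$, and $\sum_ib^{[i]}\tau^i$ is a multiplicative cocycle over $\Gamma_{/2}[b]$. It contributes a class $b^{[2]}$ of order $4$ in degree $14$.
\end{rem}

\begin{rem}
The last section of~\cite{HLP} proposes studying the Cartier dual of $C^k(\G_a;\G_m)$. Over $\F_p$ the map $\iota$ is zero, so this dual is the formal group $\bigoplus_{\cW}\W\oplus\bigoplus_{\cD\sqcup\cT}\G_a$. Over $\Zp$ its role is played by the functor $Y/\iota Y'$, in which each summand indexed by $\cT$ is replaced by $\nn\mapsto\nn/p\nn$.
\end{rem}

\begin{rem}
A one-dimensional formal group over a field is either isomorphic to $\G_a$ or of finite height in positive characteristic~\cite{Lazard}. Over a field, then, and for $G$ of finite dimension, each group $C^k(F;G)$ with $k\ge4$ is either computed by Theorem~\ref{thm:B} or identified with $C^3(F;G)$ by Theorem~\ref{thm:height}. For $G=\G_m$ the latter is the group studied in~\cite{AHS,AS}. We have not determined $C^k(F;G)$ for families $F$ of varying height, such as the universal formal group.
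\end{rem}

\begin{thebibliography}{99}

\bibitem{AHS} M. Ando, M. J. Hopkins, and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001), 595--687.

\bibitem{AS} M. Ando and N. P. Strickland, \emph{Weil pairings and Morava $K$-theory}, Topology 40 (2001), 127--156.

\bibitem{SGA4} M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 2}, Lecture Notes in Math. 270, Springer, 1972.

\bibitem{Breen} L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube}, Lecture Notes in Math. 980, Springer, 1983.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{Cartier} P. Cartier, \emph{Groupes formels associ\'es aux anneaux de Witt g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. A 265 (1967), 49--52.

\bibitem{Hazewinkel} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

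\bibitem{HLPadd} A. Hughes, J. Lau, and E. Peterson, \emph{An elementary classification of symmetric $2$-cocycles}, arXiv:0811.4159.

\bibitem{HLP} A. Hughes, J. Lau, and E. Peterson, \emph{Multiplicative $2$-cocycles at the prime $2$}, arXiv:0911.2811. References are to the arXiv version.

\bibitem{Lazard} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem{Mumford} D. Mumford, \emph{Bi-extensions of formal groups}, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969, 307--322.

\bibitem{Wickelgren} K. Wickelgren, \emph{Cartier's first theorem for Witt vectors on $\Z_{\ge0}^n-0$}, arXiv:1211.1004.

\bibitem{Zink} T. Zink, \emph{Cartiertheorie kommutativer formaler Gruppen}, Teubner-Texte zur Mathematik 68, Teubner, 1984.

\end{thebibliography}

\end{document}
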